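# The Exact Threshold for Local Compatibility of Multi-State Characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(r)$ be the least integer such that a set of $r$-state characters is compatible whenever all its subsets of at most $f(r)$ characters are compatible, and let $f(r)=\infty$ if there is no such integer. It was long conjectured that $f(r)$ is always finite. This is known to be true for $r\le 3$ and false for $r\ge 8$. We settle the remaining cases: $f(r)$ is finite if and only if $r\le 5$. For every $n\ge1$ we give an incompatible set of $2n$ six-state characters whose proper subsets are all compatible. In contrast, we show that every incompatible set of five-state characters has an incompatible restriction to a bounded number of labels. In particular, the conjecture holds for DNA characters without gaps.

**Keywords:** phylogenetics, character compatibility, perfect phylogeny, minimal obstructions

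## 1 Introduction

The perfect phylogeny problem asks whether a set of characters is *compatible*, that is, whether one tree displays all of them [11]. It is NP-complete in general [2,14] and solvable in polynomial time when the number of states is fixed [1,7]. We consider whether incompatibility always has a small witness.

**Conjecture 1.** *For every $r$ there is an integer $f(r)$ such that a set of $r$-state characters is compatible whenever each of its subsets of at most $f(r)$ characters is compatible.*

We write $f(r)$ for the least such integer, or $\infty$ if none exists. The function $f$ is nondecreasing.

The equality $f(2)=2$ is classical [3]. Fitch [4] showed that $f(3)\ge3$, and Meacham [9] that $f(r)\ge r$. Lam, Gusfield, and Sridhar [8] proved $f(3)=3$, and Habib and To [5] proved $f(4)\ge5$. Shutters, Vakati, and Fernández-Baca [12,13] obtained $f(r)\ge\lfloor r/2\rfloor\lceil r/2\rceil+1$, and equality was conjectured in [12]. Van Iersel, Jones, and Kelk [6] then refuted Conjecture 1 by showing that $f(8)=\infty$. They left open the cases $r=4,5,6,7$.

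Our main result is that **$f(r)$ is finite if and only if $r\le5$.** For the negative half, we construct for every $n\ge1$ a set $C$ of 6-state characters with the following properties.

1. $C$ is incompatible.
2. Every proper subset of $C$ is compatible.
3. $|C|=2n$.

The plan of the construction comes from [6]. A chain of characters carries a constraint from one end of a long tree to the other, and omitting any character allows a switch between two tree shapes. Our characters and trees are different.

For the positive half, we show that five states cannot carry such a constraint: a tree that works at one end can always be converted into a tree that works at the other (Section 4). We then show that every large minimal obstruction would have to be a chain of this kind (Section 5). The argument uses the recursive description of compatibility behind the algorithms of Agarwala and Fernández-Baca [1] and Kannan and Warnow [7].

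## 2 Preliminaries

### 2.1 Unrooted Phylogenetic Trees

A *tree on* a finite label set $X$ is an unrooted tree whose leaves are the elements of $X$ and whose other vertices have degree three. Considering only binary trees loses nothing, since refining a tree preserves the characters it displays. The restriction of $T$ to $Y\subseteq X$ is denoted $T|Y$. The *hull* of $Y$ is the smallest subtree of $T$ containing $Y$. Recall that pairwise intersecting subtrees of a tree have a common vertex.

A *$T$-cluster* is the set of labels on one side of an edge of $T$. Two $T$-clusters that avoid a common label are nested or disjoint. Every $T$-cluster with at least two labels is a disjoint union of two $T$-clusters.

### 2.2 Multi-State Characters

An *$r$-state character* on $X$ is a partition of $X$ into at most $r$ *states*. It is *constant* on a set if that set lies within one state. A tree *displays* a character if the hulls of its states are pairwise disjoint.

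A state *crosses* $K\subseteq X$ if it meets both $K$ and $X\setminus K$. In a binary tree, two hulls of disjoint sets that share a vertex also share an edge. Hence $T$ displays $\chi$ if and only if no $T$-cluster is crossed by two states of $\chi$.

For a state $Z$, the *$Z$-pieces* of $T$ are the label sets of the components left after deleting the hull of $Z$. Equivalently, they are the maximal $T$-clusters disjoint from $Z$. The following is immediate from the definitions.

**Observation 1.** *Let $T$ display $\chi$, and let $Z$ be a state of $\chi$. Then every $Z$-piece is a union of states. If $Z$ crosses a $T$-cluster $K$, then every $Z$-piece lies inside $K$ or outside $K$, and $T$ still displays $\chi$ after the states inside $K$ are merged into $Z$.*

### 2.3 Legal Sets and Good Sets

Fix a set $C$ of characters on $X$. A set $K\subseteq X$ is *legal* if no character of $C$ has two states crossing $K$. It is *good* if it is a singleton, or if it is legal and a disjoint union of two good sets.

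A good set is the leaf set of a rooted binary tree in which the leaves below each vertex form a legal set. Joining two or three such trees gives the next observation.

**Observation 2.** *If $X$ is a disjoint union of at most three good sets, then $C$ is compatible.*

## 3 Compatibility of Six-State Characters

Fix $n\ge1$. The labels are $\ell$, $\rho$, the labels $p_i,y_i$ for $1\le i\le n$, and the labels $s_i$ for $1\le i\le n-1$. We give $\ell$ index $0$ and $\rho$ index $n+1$. Let $V_{\le i}$ and $V_{\ge i}$ be the sets of labels with index at most $i$ and at least $i$. Put
$$U_i=(V_{\le i-1}\setminus\{s_{i-1}\})\cup\{y_i\},\qquad W_i=\{y_i\}\cup V_{\ge i+1}.$$
Define the following characters, where $1\le i\le n-1$ and the nonexistent labels $s_0,s_n$ are omitted:
$$
\begin{aligned}
\sigma_0&=\ell p_1\mid s_1\mid W_1,\\
\sigma_i&=V_{\le i-1}\mid p_i\mid y_i\mid s_ip_{i+1}\mid s_{i+1}\mid W_{i+1},\\
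\tau_i&=U_i\mid s_{i-1}\mid p_is_i\mid p_{i+1}\mid y_{i+1}\mid \{s_{i+1}\}\cup V_{\ge i+2},\\
\tau_n&=U_n\mid s_{n-1}\mid p_n\rho .
\end{aligned}
$$
Let $C_n$ be the set of these $2n$ characters. Each has at most six states.

**Lemma 1.** *$C_n$ is incompatible.*

*Proof.* Suppose $T$ displays $C_n$. Project each label to the nearest vertex of the path from $\ell$ to $\rho$. Write $x\prec x'$ if the projection of $x$ is strictly nearer to $\ell$ than that of $x'$. We prove by induction on $i$ that
$$p_i\prec x\quad\text{for all }x\in W_i.$$

For $i=1$ this follows from $\sigma_0$, because $\rho\in W_1$ and the hulls of $\{\ell,p_1\}$ and $W_1$ are disjoint.

Assume the claim for some $i<n$. Since $p_i\prec y_i$, the hull of $U_i\supseteq\{\ell,y_i\}$ contains the projection of $p_i$. By $\tau_i$, the path from $p_i$ to $s_i$ avoids this vertex, so $s_i$ has the same projection as $p_i$.

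Now let $x\in W_{i+1}$. As $W_{i+1}\subseteq W_i$, we have $s_i\prec x$. The hull of $W_{i+1}$ contains $\rho$ and hence the projection of $x$. By $\sigma_i$, the path from $s_i$ to $p_{i+1}$ avoids that projection. Thus $p_{i+1}\prec x$, completing the induction.

In particular $p_n\prec y_n$. The hulls of $U_n$ and $\{p_n,\rho\}$ then both contain the projection of $p_n$, so $T$ does not display $\tau_n$. ∎

**Lemma 2.** *Every proper subset of $C_n$ is compatible.*

*Proof.* For $0\le b\le n-1$ and $a\in\{b,b+1\}$, build a tree $T(a,b)$ by attaching blocks $1,\dots,n$, in order, to a path from $\ell$ to $\rho$. Block $j$ consists of the leaf $y_j$ and a subtree $P_j$ containing $p_j$, attached at consecutive vertices of the path.

- $P_j$ precedes $y_j$ if $j\le a$, and follows $y_j$ otherwise.
- $s_j$ belongs to $P_j$ if $j\le b$, and to $P_{j+1}$ otherwise.

Each $P_j$ has at most two leaves. Regard $\ell$ and $\rho$ as blocks $0$ and $n+1$. In checking a character, we may ignore any state that is a cluster.

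*Case 1: $\sigma_j$ with $j\ge1$.* The state $V_{\le j-1}$ lies in blocks up to $j$, and $W_{j+1}$ lies in later blocks. If $j>b$, then $\{s_j,p_{j+1}\}$ is a cluster. If $j\le b$ and $j<a$, then $V_{\le j-1}$ precedes block $j$, while $\{s_j,p_{j+1}\}\subseteq P_j\cup P_{j+1}$ and $W_{j+1}$ follows $P_{j+1}$. So $\sigma_j$ is displayed unless $j=a=b$.

*Case 2: $\tau_j$ with $j<n$.* The state $U_j$ lies in blocks up to $j$, and $\{s_{j+1}\}\cup V_{\ge j+2}$ lies in later blocks. If $j\le b$, then $\{p_j,s_j\}$ is a cluster. If $j>a$, then $U_j$ precedes $P_j$, while $\{p_j,s_j\}\subseteq P_j\cup P_{j+1}$ and $\{s_{j+1}\}\cup V_{\ge j+2}$ follows block $j+1$. So $\tau_j$ is displayed unless $j=a=b+1$.

*Case 3: $\sigma_0$ and $\tau_n$.* If $a\ge1$, then $P_1$ precedes $W_1$, so $\sigma_0$ is displayed. If $a<n$, then $U_n$ precedes $P_n$, so $\tau_n$ is displayed.

Therefore $T(i,i)$ displays $C_n\setminus\{\sigma_i\}$, and $T(i,i-1)$ displays $C_n\setminus\{\tau_i\}$. ∎

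Lemmas 1 and 2 give the negative half of our result.

**Theorem 1.** *For every $n\ge1$, there is an incompatible set of $2n$ six-state characters on $3n+1$ labels all of whose proper subsets are compatible. Hence $f(r)=\infty$ for every $r\ge6$.*

## 4 Compatibility of Layered Characters

A *layering* of a set $C$ of characters on $X$ consists of a partition $X_1,\dots,X_{14}$ of $X$, labels $\ell\in X_1$ and $\rho\in X_{14}$, and trees $A,B$ on $X$ satisfying the conditions below. Here $X_{<k}$, $X_{\le k}$, and so on denote unions of layers.

- **(L1)** For each $k$, every character of $C$ is constant on $X_{<k}$ or on $X_{>k}$.
- **(L2)** $A$ displays every character of $C$ that is constant on $X_{14}$, and $B$ displays every character of $C$ that is constant on $X_1$.
- **(L3)** For $2\le k\le13$, each of $A$ and $B$ has a cluster $K$ with $X_{<k}\subseteq K\subseteq X_{\le k}$.

We will show that a set of 5-state characters with a layering is compatible. **Throughout this section, suppose that $C$ is an incompatible set of 5-state characters with a layering.** The hypotheses are preserved by the *symmetry* that reverses the layers and exchanges $A$ with $B$ and $\ell$ with $\rho$.

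A cluster of $A$ or $B$ is a *prefix* if it contains $\ell$ but not $\rho$, a *suffix* if it contains $\rho$ but not $\ell$, and a *pendant* if it contains neither.

A character is *$d$-central* if it is constant on $X_{\le d}$ and on $X_{\ge15-d}$. A set $K$ is $d$-central if the partition $K\mid X\setminus K$ is. Unions of states of a $d$-central character are $d$-central, and so are Boolean combinations of $d$-central sets. By (L2), both $A$ and $B$ display every 1-central character of $C$.

**Observation 3.**

*(a) If $K$ is $d$-central and $\chi\in C$ is constant on neither $K$ nor $X\setminus K$, then $\chi$ is $(d-1)$-central.*

*(b) All 2-central $A$-prefixes, $B$-suffixes, and pendants are good. All 2-central clusters of $A$ or $B$ are legal.*

*Proof.* In (a), $\chi$ is constant on neither $X_{>d}$ nor $X_{<15-d}$, so (L1) applies. For (b), a character not displayed by $A$ is constant on $X_{<13}$, by (L2) and (L1). So every $A$-cluster contained in $X_{<13}$ is legal, and by induction good. The rest follows by symmetry and by taking complements. ∎

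The next lemma describes what prevents us from extending an $A$-prefix with the help of $B$.

**Lemma 3.** *Let $G$ be a $d$-central $A$-prefix, $d\ge3$. There are a $(d-1)$-central character $\chi\in C$, states $S,Y$ of $\chi$, and a $B$-cluster $N$ avoiding $\ell$, with the following properties.*

*(a) $S\subseteq N$ and $S$ crosses $G$, while $Y\cap G=\emptyset$ and $Y$ crosses $N$.*

*(b) If $H$ is a $B$-prefix and $H\setminus G$ is empty or a $B$-pendant, then $S\cap G\cap H=\emptyset$.*

We call $(\chi,S,Y,N)$ an *obstacle* for $G$.

*Proof.* Consider the nonempty sets $N\setminus G$, where $N$ is a $B$-cluster avoiding $\ell$. They include $X\setminus G$, and each non-singleton among them is a disjoint union of two others. Since $G$ is good, $X\setminus G$ is not. So some $N\setminus G$ is crossed by two states of a character $\chi\in C$.

Each of these two states crosses $N$ or $G$. As $\chi$ is not constant on $X\setminus G\subseteq X_{>d}$, it is constant on $X_1$ and is displayed by $B$. Hence one of the two states, $S$, does not cross $N$. Then $S\subseteq N$ and $S$ crosses $G$.

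Since $\ell\notin S$, the character $\chi$ is not constant on $G$. It is therefore $(d-1)$-central and displayed by $A$. So the other state, $Y$, does not cross $G$. This gives (a).

For (b), suppose $S$ meets $G\cap H$. The sets $F=H\setminus G$ and $R=X\setminus H$ are disjoint and cover $X\setminus G$. Each is empty or a $B$-cluster avoiding $\ell$, and neither contains $N$. So each lies inside $N$ or is disjoint from $N$. As $Y$ crosses $N$, it meets both $F$ and $R$, and so crosses both. But $S$ meets $G\cap H$ and one of $F,R$, so it also crosses one of them. This is impossible, because $B$ displays $\chi$. ∎

**Lemma 4.** *If $G$ is a 3-central $A$-prefix and $H$ is a 3-central $B$-prefix, then their symmetric difference is neither empty nor a pendant.*

*Proof.* Choose a counterexample whose symmetric difference $D$ is smallest. An $A$-pendant lies inside or outside $G$, and a $B$-pendant lies inside or outside $H$. Thus $G$ and $H$ are nested. If $G\subseteq H$, then $G$, $D$, and $X\setminus H$ contradict Observation 2. So $G$ is the disjoint union of $H$ and $D\neq\emptyset$. By symmetry, we may assume that $D$ is an $A$-pendant. Put $R=X\setminus G$.

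Let $(\chi,S,Y,N)$ be an obstacle for $G$. By Lemma 3(b), $S$ avoids $H$, so it crosses both $A$-clusters $D$ and $R$. By Observation 1, $H$ is a union of $S$-pieces of $A$. There are at most three of these, since they contain neither $S$ nor $Y$, and they are good. As $X\setminus H$ is good, Observation 2 shows that there are exactly three, say $P_1,P_2,P_3$, and that

$$\text{no union of two of }P_1,P_2,P_3\text{ is legal.}\tag{1}$$

Now apply the symmetric form of Lemma 3 to the $B$-suffix $D\cup R$. It gives a 2-central character $\chi'$, states $S',Y'$, and an $A$-cluster $N'$ avoiding $\rho$. Here $S'\subseteq N'$ crosses $H$, the state $Y'\subseteq H$ crosses $N'$, and $S'\cap R=\emptyset$. So $S'$ crosses both $D$ and $H$, and consequently $R$ is a union of states of $\chi'$.

*Claim: $H\setminus S'$ contains at least two states of $\chi'$.* Since $N'$ meets $D$, each $P_i$ lies inside or outside $N'$. So $Y'$ meets at least two of the $P_i$. Each of $S'$ and $Y'$ crosses every $P_i$ it meets, so no $P_i$ meets both. Hence $Y'$ meets exactly two of them, and $S'$ meets the third. If $H\setminus S'=Y'$, then $Y'$ is the union of those two. It is also an $S'$-piece of $B$, and therefore legal. This contradicts (1) and proves the claim.

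It follows that $(D\cup R)\setminus S'$ contains at most two states, and hence at most two $S'$-pieces of $B$. These pieces are good. Since $G$ is good, $R$ cannot be a union of them. So some piece meets both $R$ and $D$.

The two states must then be $R$ and $D'=D\setminus S'$, and $R\cup D'$ is a $B$-suffix. The state $D'$ is an $S'$-piece of $A$, so it is a pendant. Thus $G$ and the $B$-prefix $G\setminus D'$ form a counterexample with $|D'|<|D|$, a contradiction. ∎

Suppose $T\in\{A,B\}$ displays a character whose state $L$ contains $\ell$ but not $\rho$. Write $L_T$ for the smallest $T$-prefix containing $L$. It is the union of $L$ and the $L$-pieces of $T$ that avoid $\rho$. In particular, it is a union of states.

**Lemma 5.** *There is no partition of $X$ into 4-central sets $G,E,F,R$ such that $G$ is an $A$-prefix, $R$ is a $B$-suffix, and $E,F$ are pendants of the same tree.*

*Proof.* Suppose there is one. By symmetry, let $E,F$ be $B$-pendants. All four parts are good, so by Observation 2 no union of two parts is legal.

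Call $\chi\in C$ *linking* if two of its states cross a union of two parts. Such a character is 3-central. Since each part is legal, each of the two states meets exactly two parts, and together they meet all four. Thus $\chi$ divides the parts into two pairs, and each of its other states lies within one part. We show that all linking characters give the same pairing. The union of either pair is then legal, a contradiction.

Let $\chi$ be linking. Of its two linking states, let $Z$ be the one that meets $G$ and $Z'$ the other. Let $L$ be the state containing $\ell$.

*At most two states of $\chi$ lie inside $G$.* Otherwise $Z$ and $Z'$ cover $X\setminus G$. Then $Z'$ is a union of two parts. It is also a $Z$-piece of $A$, and hence legal, which is impossible.

*No $B$-prefix inside $G$ contains $L$.* Otherwise $L_A$ and $L_B$ both lie in $G$. Each equals $L$ or $L\cup L'$, where $L'$ is the only other state inside $G$, and in the second case $L'$ is a pendant. This contradicts Lemma 4.

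Let $Q$ be the smallest $B$-prefix meeting $E\cup F$. It is disjoint from $R$. Write $Q$ as the disjoint union of a $B$-prefix $Q'\subseteq G$ and a $B$-pendant $M$. Each of $E,F$ lies inside $M$ or outside $Q$, and we may assume $E\subseteq M$. These sets do not depend on $\chi$.

Since $L\not\subseteq Q'$, the state $L$ crosses $M$ or $Q$. As $Z'\ne L$, the state $Z'$ cannot meet both $M$ and $X\setminus Q$. So if $F\subseteq M$, then $Z'$ pairs $E$ with $F$. Otherwise $Z'$ pairs $F$ with $R$. In both cases the pairing is independent of $\chi$. ∎

**Lemma 6.** *Let $G$ be a 5-central $A$-prefix with obstacle $(\chi,S,Y,N)$, and suppose $G\setminus S$ is not an $A$-cluster. Then $G\setminus S$ consists of three states $L,E,F$ such that*

*(a) $\ell\in L$, $\ L_A=L\cup E$, and $L_B=L\cup F$;*

*(b) $E$ is an $A$-pendant, and $F$ is a pendant of both $A$ and $B$.*

*Proof.* Let $L$ be the state containing $\ell$. It differs from $S$, so $L\subseteq G$. Since $Y$ crosses $N$ and $\ell\notin N$, the state $L$ avoids $N$. Thus $S$ and $Y$ lie in the same $L$-piece of $B$, and $B$ has at most three $L$-pieces. One of them contains $\rho$, so $L_B$ is the union of $L$ and at most two $B$-pendants.

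If $L_A=L$, this contradicts Lemma 4 or Lemma 5. So $L_A$ contains a further state $E$.

The set $G\setminus S$ consists of at least two $S$-pieces of $A$, one of which contains $L_A$. There are only five states. Hence these pieces are $L_A=L\cup E$ and a single state $F$, and both $E$ and $F$ are $A$-pendants.

Now $\rho\in S\cup Y$, so $L_B\subseteq L\cup E\cup F$. Lemma 4 excludes the possibilities $L$, $L\cup E$, and $L\cup E\cup F$ for $L_B$. Thus $L_B=L\cup F$, and $F$ is a $B$-pendant. ∎

**Theorem 2.** *Every set of 5-state characters that has a layering is compatible.*

*Proof.* Suppose not, so that the lemmas above apply. By (L3), there is a $B$-prefix $H$ with $X_{\le6}\subseteq H\subseteq X_{\le7}$. The smallest $A$-prefix $G$ containing $H$ lies in $X_{\le8}$, so it is 6-central.

Take an obstacle $(\chi,S,Y,N)$ for $G$. By Lemma 3(b), $H\subseteq G\setminus S$. By the minimality of $G$, the set $G\setminus S$ is not an $A$-cluster. Let $L,E,F$ be the states given by Lemma 6.

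The $A$-prefix $G'=L_A=L\cup E$ is 5-central. Take an obstacle $(\chi',S',Y',N')$ for $G'$. Lemma 3(b), applied with the $B$-prefix $L_B=L\cup F$, shows that $S'$ avoids $L$. By the minimality of $L_A$, the set $G'\setminus S'$ is not an $A$-cluster. By Lemma 6, it consists of two $S'$-pieces of $A$, namely a prefix $G''$ and a pendant $F'$.

Since $S'$ crosses $E$, each of these pieces lies inside $E$ or inside $L$. We have $G''\subseteq L$, and $G''\ne L$ because $L_A\neq L$. Hence $L=G''\cup F'$.

Now $G'',F',F,X\setminus L_B$ is a partition of $X$ into 4-central sets, and $F',F$ are both $A$-pendants. This contradicts Lemma 5. ∎

## 5 Compatibility of Five-State Characters

In this section $C$ is an incompatible set of 5-state characters on $X$ that is *label-minimal*: for each $x\in X$, some tree $T_x$ on $X\setminus\{x\}$ displays the restriction of $C$ to $X\setminus\{x\}$. A *state* now means a state of any character of $C$. We use Theorem 2 to bound $|X|$.

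Put $m=140000$. A *caterpillar on* an ordered list of labels is the tree in which, for any $u<v<u'<v'$, some edge separates $u,v$ from $u',v'$. The proofs of the next two lemmas are in the appendix.

**Lemma 7.** *For every nonempty $K\subsetneq X$, there are two states that cross $K$ and share at most one label.*

**Lemma 8.** *There is an absolute constant $n_0$ with the following property. If $|X|>n_0$, then there are distinct labels $z_1,\dots,z_{17},\ell,t_1,\dots,t_m,\rho$ such that*

1. *$T_\rho$ restricts to the caterpillar on $\ell,t_1,\dots,t_m$;*
2. *$T_\ell$ restricts to the caterpillar on $t_1,\dots,t_m,\rho$;*
3. *each $T_{z_j}$ restricts to the caterpillar on $\ell,t_1,\dots,t_m,\rho$.*

Assume from now on that $|X|>n_0$, and fix these labels. In each of the nineteen trees $T$ above, project every label to the path from $t_1$ to $t_m$. Let $\operatorname{pos}_T(x)$ be the number of $t_i$ whose projection precedes or equals that of $x$.

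Then $\operatorname{pos}_T(t_i)=i$. When $\ell$ and $\rho$ are present, their positions are $1$ and $m-1$. For $2\le i\le m$, the labels of position less than $i$ form a $T$-cluster. Write $a=\operatorname{pos}_{T_\rho}$ and $b=\operatorname{pos}_{T_\ell}$.

**Observation 4.** *If labels $x,y$ of $T$ lie in a state $Z$, then $Z$ contains all but at most four of the $t_i$ with $\operatorname{pos}_T(x)<i<\operatorname{pos}_T(y)$.*

Indeed, deleting the path from $x$ to $y$ leaves these $t_i$ in different components. So those outside $Z$ lie in different states of the same character.

A state *spans* an interval $I$ of 20 indices if it contains at least 12 of the $t_i$ with $i\in I$. Two states spanning $I$ share at least four labels. Lemma 7 therefore gives:

$$\text{every nonempty }K\subsetneq X\text{ is crossed by a state that does not span }I.\tag{2}$$

**Lemma 9.** *For every interval $I$ of 20 indices, some character of $C$ has no state spanning $I$.*

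*Proof.* Suppose every character has such a state, and write $I=\{i+1,\dots,i+20\}$. Form a graph on $X$ by joining two labels if they lie in a common state that does not span $I$. By (2), this graph is connected.

In $T_\rho$, let $P$ be the path between the projections of $t_{i+9}$ and $t_{i+12}$. The hull of every spanning state contains $P$, so the hulls of all other states avoid $P$. The labels $t_{i+9},t_{i+10},t_{i+11}$ lie in different components of $T_\rho-P$. Hence every path in our graph between two of them passes through $\rho$.

The same argument in $T_\ell$ shows that every such path passes through $\ell$. But in a spanning tree of the graph, the three paths joining these labels have only one common vertex. ∎

Call a state *small* if it contains no $t_i$. Let $\Gamma$ be the graph on $X$ in which two labels are adjacent if they lie in a common small state. By Observation 4, adjacent labels have positions differing by at most 5 in each of the nineteen trees that contains both.

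The distance from $\ell$ to $\rho$ in $\Gamma$ exceeds 17. A path of length at most 17 would miss some $z_j$, and positions in $T_{z_j}$ would give $m-2\le85$.

Let $V_\ell$ and $V_\rho$ be the balls of radius 8 about $\ell$ and $\rho$ in $\Gamma$. They are disjoint, they contain no $t_i$, and no small state meets both. Moreover, $a\le41$ on $V_\ell$ and $b\ge m-41$ on $V_\rho$.

**Lemma 10.** *If $x\notin V_\ell\cup V_\rho$, then $|a(x)-b(x)|\le100$.*

*Proof.* Suppose $x\neq\ell,\rho$ and $|a(x)-b(x)|>100$. Choose an interval $I$ of 20 indices lying between $a(x)$ and $b(x)$, at distance more than 40 from both. Let $K$ be the component of $x$ in $\Gamma-\{\ell,\rho\}$.

Let $y$ be within distance 8 of $x$ in this component. Then $I$ lies strictly between $a(y)$ and $b(y)$. If a state contains $y$ and some $t_j$, then Observation 4, applied to $y,t_j$ in both $T_\rho$ and $T_\ell$, shows that it misses at most eight of the $t_i$ with $i\in I$. So every state containing $y$ is small or spans $I$.

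Let $\gamma$ be a character with no state spanning $I$. If some label of $K$ had distance 8 from $x$, the nine labels on a shortest path to it would all lie in small states of $\gamma$. There are at most four such states. So three of the nine labels would share one, giving a shortcut. Hence all of $K$ is within distance 7 of $x$.

By (2), $K$ is crossed by a state that does not span $I$. This state must be small. Since $K$ is a component of $\Gamma-\{\ell,\rho\}$, the state contains $\ell$ or $\rho$. Thus $x\in V_\ell\cup V_\rho$. ∎

**Lemma 11.** *There is a set $C^*$ of 5-state characters on $X$ that has a layering, such that every tree displaying $C^*$ displays $C$.*

*Proof.* *The layers and trees.* Define $\pi(x)=b(x)$ for $x\in V_\rho$, and $\pi(x)=a(x)$ otherwise. Let
$$X_k=\{x:10^4(k-1)<\pi(x)\le10^4k\},\qquad 1\le k\le14.$$
Obtain $A$ from $T_\rho|(X\setminus V_\rho)$ by replacing the leaf $t_m$ with any subtree on $V_\rho\cup\{t_m\}\subseteq X_{14}$. Obtain $B$ from $T_\ell|(X\setminus V_\ell)$ by replacing $t_1$ with any subtree on $V_\ell\cup\{t_1\}\subseteq X_1$.

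By Lemma 10 and the bounds on $V_\ell$ and $V_\rho$, for $2\le i\le m$ each of $A$ and $B$ has a cluster $K$ with
$$\{\pi<i-100\}\subseteq K\subseteq\{\pi<i+100\}.\tag{3}$$
Taking $i$ in the middle of a layer gives (L3).

We also have the following property.

$(*)$ *If $x,y$ lie in a state $Z$, then $Z$ contains all but at most 204 of the $t_i$ with $\pi(x)<i<\pi(y)$.*

If neither label is in $V_\rho$, apply Observation 4 to $T_\rho$. If neither is in $V_\ell$, apply it to $T_\ell$ and use Lemma 10. Otherwise we may assume $x\in V_\ell$ and $y\in V_\rho$. Then $Z$ is not small, so it contains some $t_j$. Apply Observation 4 to $x,t_j$ in $T_\rho$ and to $t_j,y$ in $T_\ell$.

*The characters.* Fix $\chi\in C$. The *range* of a state $Z$ is the interval $[\min\pi(Z),\max\pi(Z)]$. Call $i\in\{1,\dots,m\}$ *quiet* if it is at distance more than 300 from both ends of the range of every state of $\chi$. At most $6010$ indices are not quiet. Since $1$ and $m$ are ends of ranges, quiet indices satisfy $301<i<m-300$.

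Let $i$ be quiet. A state of $\chi$ whose range meets $[i-300,i+300]$ has this whole interval in the interior of its range. By $(*)$, it contains more than half of the 601 corresponding labels $t_j$. So there is exactly one such state, which we call $Z_i$. Every other state of $\chi$ lies *left of $i$*, meaning within $\{\pi<i-300\}$, or *right of $i$*, meaning within $\{\pi>i+300\}$.

List $0$, the quiet indices, and $m+1$ in increasing order. For consecutive entries $i<j$, form $\chi_{ij}$ from $\chi$ by merging all states left of $i$ into $Z_i$ and all states right of $j$ into $Z_j$. No state is left of $0$ or right of $m+1$. Let $C^*$ consist of all the characters $\chi_{ij}$, for all $\chi\in C$.

*Condition (L1).* The character $\chi_{ij}$ is constant on $\{\pi\le i\}$ and on $\{\pi\ge j\}$, and $j-i<10^4$.

*Condition (L2).* The tree $T_\rho|(X\setminus V_\rho)$ displays the restriction of $\chi$. For quiet $i$, the state $Z_i$ crosses the cluster of this tree given by (3), and that cluster separates the states left of $i$ from those right of $i$. By Observation 1, the tree also displays the restriction of $\chi_{ij}$. If $\chi_{ij}$ is constant on $X_{14}$, it follows that $A$ displays $\chi_{ij}$. The argument for $B$ is symmetric.

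*Recovering $C$.* It suffices to show that any two distinct states $Z,Z'$ of $\chi$ remain in distinct states of some $\chi_{ij}$. Let $i\le m$ be the last entry of the list such that neither is left of $i$, and let $j$ be the next entry. Merging into $Z_i$ does not unite them. If $j=m+1$, there is no other merging. Otherwise one of them is left of $j$, so merging into $Z_j$ does not unite them either. ∎

**Theorem 3.** *Every incompatible set of 5-state characters has an incompatible restriction to at most $n_0$ labels.*

*Proof.* Delete labels until the set is label-minimal. If more than $n_0$ labels remained, Lemma 11 and Theorem 2 would show that it is compatible. ∎

**Theorem 4.** *$f(r)$ is finite if and only if $r\le5$.*

*Proof.* Let $C$ be an incompatible set of 5-state characters, and restrict it as in Theorem 3. Its characters have at most $5^{n_0}$ distinct restrictions. Choosing one character for each restriction gives an incompatible subset of $C$. So $f(5)\le5^{n_0}$. The rest follows from Theorem 1 and the monotonicity of $f$. ∎

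The *character removal problem* asks whether deleting at most $k$ characters leaves a compatible set. Approaching it through Conjecture 1 was proposed in [13].

**Corollary 1.** *For $r\le5$, character removal is fixed-parameter tractable in $k$.*

*Proof.* Test all subsets of at most $f(5)$ characters in polynomial time [1]. If one is incompatible, branch on which of its characters to delete. The search tree has at most $f(5)^k$ leaves. ∎

## 6 Conclusion

Conjecture 1 holds for $r\le5$ and fails for $r\ge6$. We have not determined the values of $f(4)$ and $f(5)$. Our upper bound comes from Ramsey's theorem and is enormous, whereas the known lower bounds are $f(4)\ge5$ and $f(5)\ge7$ [5,12]. These are now the only two cases in which the formula $\lfloor r/2\rfloor\lceil r/2\rceil+1$ conjectured in [12] is undecided. By Theorem 3, both values can in principle be found by a finite computation.

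## References

1. Agarwala, R., Fernández-Baca, D.: A polynomial-time algorithm for the perfect phylogeny problem when the number of character states is fixed. SIAM J. Comput. 23 (1994)
2. Bodlaender, H., Fellows, M., Warnow, T.: Two strikes against perfect phylogeny. In: ICALP (1992)
3. Buneman, P.: The recovery of trees from measures of dissimilarity. In: Mathematics in the Archaeological and Historical Sciences. Edinburgh University Press (1971)
4. Fitch, W.M.: On the problem of discovering the most parsimonious tree. Am. Nat. 111 (1977)
5. Habib, M., To, T.-H.: On a conjecture of compatibility of multi-states characters. arXiv:1105.1109 (2011)
6. van Iersel, L., Jones, M., Kelk, S.: A third strike against perfect phylogeny. Syst. Biol. 68(5), 814–827 (2019)
7. Kannan, S., Warnow, T.: A fast algorithm for the computation and enumeration of perfect phylogenies. SIAM J. Comput. 26 (1997)
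8. Lam, F., Gusfield, D., Sridhar, S.: Generalizing the splits equivalence theorem and four gamete condition: perfect phylogeny on three-state characters. SIAM J. Discrete Math. 25 (2011)
9. Meacham, C.A.: Theoretical and computational considerations of the compatibility of qualitative taxonomic characters. In: Numerical Taxonomy. Springer (1983)
10. Ramsey, F.P.: On a problem of formal logic. Proc. London Math. Soc. 30 (1930)
11. Semple, C., Steel, M.: Phylogenetics. Oxford University Press (2003)
12. Shutters, B., Vakati, S., Fernández-Baca, D.: Improved lower bounds on the compatibility of multi-state characters. arXiv:1205.5779 (2012)
13. Shutters, B., Vakati, S., Fernández-Baca, D.: Incompatible quartets, triplets, and characters. Algorithms Mol. Biol. 8, 11 (2013)
14. Steel, M.: The complexity of reconstructing trees from qualitative characters and subtrees. J. Classification 9 (1992)

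## Technical Appendix

### Proof of Lemma 7

Suppose any two states crossing $K$ share at least two labels. Then $K$ is legal, since distinct states of one character are disjoint. We show that $K$ is good. The same argument applies to $X\setminus K$, which contradicts Observation 2.

Choose $x\notin K$. In $T_x$, the hulls of the sets $Z\setminus\{x\}$, for states $Z$ crossing $K$, intersect pairwise. So they have a common vertex $o$. (If no state crosses $K$, choose any vertex.) Root $T_x$ by subdividing an edge incident with $o$.

For a non-root vertex $v$, let $N_v$ be the set of labels at or below $v$. A state crossing $N_v\cap K$ either crosses $N_v$ within $T_x$, or crosses $K$ and meets $N_v$. In the first case its hull contains $v$. In the second, its hull contains $o$ and a label of $N_v$, so it again contains $v$. At most one state of each character can do this, so $N_v\cap K$ is legal.

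By induction from the leaves, every nonempty $N_v\cap K$ is good. Hence $K$ is good. ∎

### Proof of Lemma 8

Order $X$ arbitrarily. A tree induces on four labels one of the types $12|34$, $13|24$, $14|23$, where the digits denote ranks in this order. Colour each set $u_1<\dots<u_5$ by the pair consisting of the type of $T_{u_1}$ on $u_2,\dots,u_5$ and the type of $T_{u_5}$ on $u_1,\dots,u_4$.

By Ramsey's theorem [10], there is an $n_0$ such that every 9-colouring of the 5-subsets of a set with more than $n_0$ elements has a monochromatic subset of size $m+19$. Name the elements of such a subset $z_1,\dots,z_{17},\ell,t_1,\dots,t_m,\rho$ in increasing order.

In each restriction listed in the lemma, all 4-subsets then have the same type. A tree on five labels has two disjoint two-element clusters, and each forms one side of the quartet on every 4-subset containing it. If all types are $13|24$, no pair has this property. If all types are $14|23$, only the pair consisting of the first and last labels has it. So the common type is $12|34$, and each restriction is the required caterpillar. ∎
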